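\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\R{{\mathcal R}}
\def\Orb{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}


\begin{document}
\title[Holomorphic projection by rearrangement]
{Holomorphic projection for $\Sp_m(\RR)$ -- Small weight by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maurischat's theorem that the Poincar\'e series of genus two and
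weight four have a holomorphic $L^2$-limit at the critical point, and that Sturm's operator
is the holomorphic projection in this weight. If the sum over the unimodular substitutions
is taken first, the series converge at the critical point itself. This follows from
Parseval's identity and the Cauchy--Schwarz inequality, and no spectral theory is needed.
The proof applies to every genus $m$ and every weight $\kappa>\frac{3m+1}{2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Holomorphic projection replaces a nonholomorphic modular form by the cusp form which has the
same scalar products with all cusp forms. Its use in arithmetic rests on an integral formula
for the Fourier coefficients of the projection. In genus one this formula is due to
Sturm~\cite{sturm} for weight $\kappa>2$ and to Gross and Zagier~\cite{gross-zagier} for
$\kappa=2$. Panchishkin~\cite{panchishkin} treats genus $m$ and weight $\kappa>2m$.
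The formula comes from pairing with the value at $s=0$ of the Poincar\'e series
\begin{equation}\label{def_p}
 p_\tau(z,s)\:=\:\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 e^{2\pi i\trace(\tau\,\gamma z)}\,\frac{\det(\im\gamma z)^s}{j(\gamma,z)^\kappa}\:.
\end{equation}
These converge absolutely for $2\re s+\kappa>2m$. So for $\kappa\leq 2m$ one has to show that
there is a value at $s=0$, and that it is holomorphic in $z$.

Maurischat~\cite{holproj} proved this for $m=2$ and $\kappa=4$. She lifts (\ref{def_p}) to
the group, where it is the member $\mathcal P_\tau(g,0,s)$ of a family in two complex
variables, and continues this family by the resolvents of two Casimir operators of order four.
Her argument uses Langlands' decomposition of $L^2(\Gamma\backslash\Sp_2(\RR))$, differential
identities checked by computer, and the determination of the spectral components which survive
in the limit. We know of no other proof. Maurischat and Weissauer~\cite{phantom} applied the
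same method to weight three, where the limit is not holomorphic in general.

Our proof changes the order of summation instead. Let $\Delta\subset\Gamma$ be the group of
substitutions $z\mapsto uzu'+b$ with $u\in\SL_m(\ZZ)$. Summing in (\ref{def_p}) over
$\Gamma_\infty\backslash\Delta$ first, we get
\begin{equation}\label{grouped}
 p_\tau(z,s)\:=\:\sum_{\gamma\in\Delta\backslash\Gamma}
 \theta_\tau(\gamma z)\,\frac{\det(\im\gamma z)^s}{j(\gamma,z)^\kappa}\:.
\end{equation}
Here $\theta_\tau$ is a holomorphic Fourier series supported on the matrices $u'\tau u$.
For $m\geq2$ it has infinitely many terms. They are mutually orthogonal, so in the mean
$\lvert\theta_\tau\rvert$ is at most of the order of the square root of the sum of their
absolute values. This enlarges the domain of convergence (Theorems~\ref{thm_majorant}
and~\ref{thm_continuation}).
\begin{thm}
 The series (\ref{grouped}) converges absolutely and locally uniformly for
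 $2\re s+\kappa>\frac{3m+1}{2}$. There it is a holomorphic function of $s$ with values in
 $L^2_\kappa(\Gamma\backslash\HH)$.
\end{thm}
For $m=2$ and $\kappa=4$ this is the half-plane $\re s>-\frac14$. At $s=0$ every term of
(\ref{grouped}) is holomorphic in $z$. So we obtain the main result
\cite[Theorem~6.3]{holproj} (Corollary~\ref{cor_weight_four}).
\begin{thm}[Maurischat]
 For $m=2$ and $\kappa=4$, the functions $\mathcal P_\tau(\cdot,0,s)$ converge in
 $L^2(\Gamma\backslash\Sp_2(\RR))$ as $s\to0$, and the limit is represented by a holomorphic
 $C^\infty$-function.
\end{thm}
Unfolding then gives the projection formula (Theorem~\ref{thm_projection}). For $m=2$ its
range is $\kappa\geq4$, as in \cite[Theorem~7.2]{holproj}.
\begin{thm}
 Let $\kappa>\frac{3m+1}{2}$. On forms of weight $\kappa$ which are square integrable or of
 bounded growth, Sturm's operator is the holomorphic projection.
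\end{thm}
The separate tools are old. Lemma~\ref{lem_bounded} is proved by an argument of
Klingen~\cite{klingen}, as it is in \cite[Section~4]{holproj}. Parseval's identity followed by
integration over Minkowski's domain, as in Lemma~\ref{lem_parseval}, is familiar from the
Rankin--Selberg method. The passage from integrability to locally uniform convergence is the
usual one for Poincar\'e series (see \cite{godement}, and \cite[Theorem~1]{ios} for genus one).
What we add is the application of these tools to $\theta_\tau$ and the resulting bound
$\frac{3m+1}{2}$, which we have not found in the literature. The meromorphic continuation in
two variables \cite[Theorem~6.1]{holproj}, a step of the earlier proof, is neither used nor
reproved here.

In higher genus, Maurischat~\cite{arbitrary} showed that Sturm's formula fails for
$\kappa=m+1$, and asked whether it also fails for $\kappa=m+2,\dots,2m$. By the above it holds
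for $\frac{3m+1}{2}<\kappa\leq2m$. We make no claim on the weights
$m+2\leq\kappa\leq\frac{3m+1}{2}$, which occur for $m\geq3$.

\section{Notation}\label{sec_notation}
Let $Y$ be the cone of positive definite real symmetric $(m,m)$-matrices, and let $X$ be the
cube of real symmetric matrices with entries in $[-\frac12,\frac12]$. We write $u'$ for the
transpose of $u$. The group $G=\Sp_m(\RR)$ acts on the Siegel halfspace $\HH$ of symmetric
matrices $z=x+iy$, $y\in Y$, and preserves the measure $dv=\det(y)^{-m-1}dx\,dy$.
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $j(g,z)=\det(cz+d)$, so
that
\begin{equation}\label{det_im}
 \det(\im gz)\:=\:\det(y)\,\lvert j(g,z)\rvert^{-2}\:.
\end{equation}
As in \cite{holproj}, $\Gamma$ is any subgroup of finite index in $\Sp_m(\ZZ)$ which contains
\begin{equation*}
 \Gamma_\infty\:=\:\Bigl\{\pm\begin{pmatrix}E_m&b\\0&E_m\end{pmatrix}
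 \Bigm| b=b'\textrm{ integral}\Bigr\}\:.
\end{equation*}
The weight $\kappa$ is an integer with $m\kappa$ even; otherwise there are no nonzero forms, as
$-E_{2m}\in\Gamma$. The index $\tau\in Y$ is half-integral. The notation $A\ll B$ means
$A\leq cB$ for a constant $c$ which does not depend on the points of $\HH$ involved.

A function $F$ on $\HH$ has weight $\kappa$ if $F(\gamma z)=j(\gamma,z)^\kappa F(z)$ for all
$\gamma\in\Gamma$. The scalar product
\begin{equation*}
 \langle F,f\rangle\:=\:\int_{\Gamma\backslash\HH}F(z)\overline{f(z)}\det(y)^\kappa\,dv
\end{equation*}
defines the Hilbert space $L^2_\kappa(\Gamma\backslash\HH)$. It contains the finite dimensional
space $\mathcal S_\kappa(\Gamma)$ of holomorphic cusp forms.

We use the convergence of two classical integrals. The first involves the function
\begin{equation*}
 k(z,w)\:=\:\frac{\det(\im z)\det(\im w)}{\lvert\det(z-\bar w)\rvert^{2}}\:,
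\end{equation*}
which satisfies $k(gz,gw)=k(z,w)$ for $g\in G$. Writing $i$ for $iE_m$, we have
\begin{equation}\label{hua}
 \int_\HH k(z,w)^\alpha\,dv_w\:=\:\int_\HH k(i,w)^\alpha\,dv_w\:<\:\infty
 \qquad\textrm{for }\alpha>m\:.
\end{equation}
Indeed, the Cayley transform turns this into a multiple of the Euclidean integral of
$\det(E_m-\zeta\bar\zeta)^{\lambda}$, $\lambda=\alpha-m-1$, over the complex symmetric $\zeta$
with $E_m-\zeta\bar\zeta>0$. That integral is finite for $\lambda>-1$
\cite[Theorem~2.3.1]{hua}.

The second is Minkowski's: the reduced matrices $y\in Y$ with $\det y\leq1$ form a set of
finite Euclidean volume (see \cite[\S2]{klingen} for reduction theory). For $m=2$ this is seen
at once, since $0\leq2y_{12}\leq y_{11}\leq y_{22}$ and $y_{11}y_{22}\leq\frac43$ on this set.
A subgroup $U$ of finite index in $\SL_m(\ZZ)$, acting on $Y$ by $y\mapsto uyu'$, has a
fundamental domain $\R$ made of finitely many images of the cone of reduced matrices.
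By homogeneity,
\begin{equation}\label{minkowski}
 \vol\{y\in\R\mid\det y\leq t\}\:=\:V\,t^{\frac{m+1}{2}}\qquad\textrm{with }V<\infty\:.
\end{equation}

\section{Poincar\'e series}\label{sec_poincare}
Embed $\GL_m(\ZZ)$ into $\Sp_m(\ZZ)$ by
$u\mapsto\left(\begin{smallmatrix}u&0\\0&u'^{-1}\end{smallmatrix}\right)$, and let
$U=\Gamma\cap\SL_m(\ZZ)$. This group has finite index in $\SL_m(\ZZ)$ and normalizes
$\Gamma_\infty$. Put $\Delta=\Gamma_\infty U$. An element $\delta\in\Delta$ acts by
$z\mapsto uzu'+b$. It preserves $\det y$, and $j(\delta,z)^\kappa=1$. Up to null sets, $X+iY$
and $X+i\R$ are fundamental domains for $\Gamma_\infty$ and $\Delta$, respectively.
\begin{defn}
 Let $\Orb=\{u'\tau u\mid u\in U\}$. The class series of $\tau$ is
 \begin{equation*}
  \theta_\tau(z)\::=\:\sum_{\delta\in\Gamma_\infty\backslash\Delta}
  e^{2\pi i\trace(\tau\,\delta z)}
  \:=\:n\sum_{T\in\Orb}e^{2\pi i\trace(Tz)}\:,
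 \end{equation*}
 where $n$ is the number of $u\in U$ with $u'\tau u=\tau$, counted up to sign.
\end{defn}
The number $n$ is finite because $\tau$ is definite. The number of half-integral $T>0$ of trace
at most $N$ grows polynomially in $N$, so the series converges absolutely and locally
uniformly. Thus $\theta_\tau$ is holomorphic and $\Delta$-invariant. The sum of the absolute
values of its terms is $\theta_\tau(iy)$, which is a positive $\Delta$-invariant function
of~$z$.
\begin{thm}\label{thm_majorant}
 For real $l>\frac{3m+1}{4}$ the series
 \begin{equation*}
  M_l(z)\::=\:\sum_{\gamma\in\Delta\backslash\Gamma}
  \lvert\theta_\tau(\gamma z)\rvert\,\det(\im\gamma z)^l
 \end{equation*}
 converges locally uniformly on $\HH$ and belongs to $L^2(\Gamma\backslash\HH)$.
\end{thm}
We will estimate $M_l^2$ by the product of two series with nonnegative terms,
\begin{align*}
 S_\alpha(z)&:=\sum_{\gamma\in\Delta\backslash\Gamma}
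 \theta_\tau(i\im\gamma z)\,\det(\im\gamma z)^\alpha
 \:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 e^{-2\pi\trace(\tau\im\gamma z)}\det(\im\gamma z)^\alpha\:,\\
 Q_\beta(z)&:=\sum_{\gamma\in\Delta\backslash\Gamma}
 \frac{\lvert\theta_\tau(\gamma z)\rvert^2}{\theta_\tau(i\im\gamma z)}\,
 \det(\im\gamma z)^\beta\:.
\end{align*}
\begin{lem}\label{lem_bounded}
 For $\alpha>m$ the function $S_\alpha$ is bounded on $\HH$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem_bounded}]
 Fix a small closed ball $C\subset\HH$ whose images under $\Gamma/\{\pm E_{2m}\}$ are pairwise
 disjoint. For $w\in C$ and $z\in X+iY$ we have
 $\lvert\det(z-\bar w)\rvert\ll(1+\trace y)^m$. As $\trace y\ll\trace(\tau y)$, it follows that
 \begin{equation*}
  e^{-2\pi\trace(\tau y)}\det(y)^\alpha\:\ll\:
  \frac{\det(y)^\alpha}{(1+\trace y)^{2m\alpha}}\:\ll\:\int_Ck(z,w)^\alpha\,dv_w
 \end{equation*}
 on $X+iY$. Given any $z\in\HH$, choose the representatives of
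 $\Gamma_\infty\backslash\Gamma$ such that $\gamma z\in X+iY$. Then
 \begin{equation*}
  S_\alpha(z)\:\ll\:\sum_\gamma\int_{\gamma^{-1}C}k(z,w)^\alpha\,dv_w
  \:\leq\:\int_\HH k(z,w)^\alpha\,dv_w\:.
 \end{equation*}
 By (\ref{hua}) the right hand side is finite and independent of $z$.
\end{proof}
\begin{lem}\label{lem_parseval}
 For $\beta>\frac{m+1}{2}$ the function $Q_\beta$ is integrable on $\Gamma\backslash\HH$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem_parseval}]
 All $T\in\Orb$ have the same determinant. The inequality of arithmetic and geometric means for
 the eigenvalues of $Ty$ gives $2\pi\trace(Ty)\geq c\det(y)^{1/m}$, where
 $c=2\pi m\det(\tau)^{1/m}$. So by Parseval's identity
 \begin{equation*}
  \int_X\lvert\theta_\tau(x+iy)\rvert^2\,dx\:=\:n^2\sum_{T\in\Orb}e^{-4\pi\trace(Ty)}
  \:\leq\:n\,e^{-c\det(y)^{1/m}}\,\theta_\tau(iy)\:.
 \end{equation*}
 Unfolding and then applying (\ref{minkowski}), we find
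 \begin{align*}
  \int_{\Gamma\backslash\HH}Q_\beta\,dv
  &\:=\:\int_\R\int_X\frac{\lvert\theta_\tau(x+iy)\rvert^2}{\theta_\tau(iy)}\,
  \det(y)^{\beta-m-1}\,dx\,dy\\
  &\:\leq\:n\int_\R e^{-c\det(y)^{1/m}}\det(y)^{\beta-m-1}\,dy\\
  &\:=\:nV\,\frac{m+1}{2}\int_0^\infty e^{-ct^{1/m}}\,t^{\beta-\frac{m+1}{2}}\,\frac{dt}{t}
  \:<\:\infty\:.\qedhere
 \end{align*}
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm_majorant}]
 {\it Square integrability.}
 Write $2l=\alpha+\beta$ with $\alpha>m$ and $\beta>\frac{m+1}{2}$. The Cauchy--Schwarz
 inequality gives
 \begin{equation*}
  M_l(z)^2\:\leq\:S_\alpha(z)\,Q_\beta(z)\:.
 \end{equation*}
 The first factor is bounded and the second is integrable. So
 $M_l\in L^2(\Gamma\backslash\HH)$.

 {\it Locally uniform convergence.}
 As $\HH$ is convex and $j(\gamma,\cdot)$ has no zeros, there is a holomorphic branch of
 $f_\gamma(z)=\theta_\tau(\gamma z)j(\gamma,z)^{-2l}$. By (\ref{det_im}) we have
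 $\sum_\gamma\lvert f_\gamma\rvert=\det(y)^{-l}M_l$, which is locally integrable on $\HH$ by
 the first step. Let $B\subsetneq B'\subset\HH$ be concentric closed Euclidean balls. The mean
 value inequality for holomorphic functions yields
 \begin{equation*}
  \sum_\gamma\sup_B\lvert f_\gamma\rvert\:\ll\:\sum_\gamma\int_{B'}\lvert f_\gamma\rvert\,dx\,dy
  \:<\:\infty\:.\qedhere
 \end{equation*}
\end{proof}

\section{Results for small weight}\label{sec_results}
By (\ref{det_im}) and Lemma~\ref{lem_bounded}, the series (\ref{def_p}) converges absolutely
for $2\re s+\kappa>2m$. There it may be rearranged, and it equals (\ref{grouped}). From now on
$p_\tau(z,s)$ denotes the series (\ref{grouped}).
\begin{thm}\label{thm_continuation}
 Let $\Omega=\{s\in\CC\mid 2\re s+\kappa>\frac{3m+1}{2}\}$.
 \begin{itemize}
  \item[(a)] The series $p_\tau(z,s)$ converges absolutely and locally uniformly on
  $\HH\times\Omega$, and $s\mapsto p_\tau(\cdot,s)$ is a holomorphic map from $\Omega$ to
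  $L^2_\kappa(\Gamma\backslash\HH)$.
  \item[(b)] Let $\kappa>\frac{3m+1}{2}$. Then the function
  \begin{equation*}
   p_\tau(z)\::=\:p_\tau(z,0)\:=\:\sum_{\gamma\in\Delta\backslash\Gamma}
   \theta_\tau(\gamma z)\,j(\gamma,z)^{-\kappa}
  \end{equation*}
  is holomorphic on $\HH$. As $s\to0$, we have $p_\tau(\cdot,s)\to p_\tau$ in
  $L^2_\kappa(\Gamma\backslash\HH)$ and locally uniformly.
 \end{itemize}
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm_continuation}]
 Let $s$ vary in a strip $\frac{3m+1}{4}<l_1\leq\re s+\frac\kappa2\leq l_2$. After
 multiplication by $\det(y)^{\kappa/2}$, the term of (\ref{grouped}) indexed by $\gamma$ has
 absolute value
 \begin{equation*}
  \lvert\theta_\tau(\gamma z)\rvert\det(\im\gamma z)^{\re s+\frac\kappa2}\:\leq\:
  \lvert\theta_\tau(\gamma z)\rvert
  \bigl(\det(\im\gamma z)^{l_1}+\det(\im\gamma z)^{l_2}\bigr)\:.
 \end{equation*}
 So the convergence follows from Theorem~\ref{thm_majorant}. The sum is continuous in $(z,s)$,
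 holomorphic in $s$ and of weight $\kappa$ in $z$. Throughout the strip,
 $\det(y)^{\kappa/2}\lvert p_\tau(z,s)\rvert$ is dominated by the square integrable function
 $M_{l_1}+M_{l_2}$. Hence $s\mapsto p_\tau(\cdot,s)\in L^2_\kappa(\Gamma\backslash\HH)$ is
 continuous by dominated convergence, and holomorphic by the theorems of Fubini and Morera.
 This is (a). In case (b) we have $0\in\Omega$, and $p_\tau$ is a locally uniformly convergent
 sum of holomorphic functions.
\end{proof}
For a suitable Haar measure, the lift of $F$ to the function $g\mapsto j(g,i)^{-\kappa}F(gi)$
is an isometry of $L^2_\kappa(\Gamma\backslash\HH)$ into $L^2(\Gamma\backslash G)$. The
holomorphic functions of weight $\kappa$ on $G$ are the lifts of the holomorphic $F$, and they
are smooth. The lift of (\ref{def_p}) is the series $\mathcal P_\tau(g,0,s)$ of \cite{holproj}.
By uniqueness of analytic continuation, their continuations correspond as well. Since
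$4>\frac72$, Theorem~\ref{thm_continuation} has the following special case.
\begin{cor}\label{cor_weight_four}
 Let $m=2$ and $\kappa=4$. Then $s\mapsto\mathcal P_\tau(\cdot,0,s)\in L^2(\Gamma\backslash G)$
 extends holomorphically to $\re s>-\frac14$. In particular, its limit for $s\to0$ exists in
 $L^2(\Gamma\backslash G)$. The limit is represented by the holomorphic $C^\infty$-function
 $j(g,i)^{-4}p_\tau(gi)$.
\end{cor}

\section{Holomorphic projection}\label{sec_projection}
In this section we assume $\kappa>\frac{3m+1}{2}$.
\begin{cor}\label{cor_cusp}
 The function $p_\tau$ belongs to $\mathcal S_\kappa(\Gamma)$.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor_cusp}]
 It is known that a holomorphic $f\in L^2_\kappa(\Gamma\backslash\HH)$ is cuspidal if
 $\kappa\geq m$ (see \cite{satake}, \cite{weissauer}). We recall the reason. For
 $\sigma\in\Sp_m(\ZZ)$ the function $f_\sigma(z)=j(\sigma,z)^{-\kappa}f(\sigma z)$ has some
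 period $N$, hence an expansion $\sum_Tb(T)e^{2\pi i\trace(Tz)}$ over rational symmetric $T$.
 Suppose $T$ is not positive definite. Then $v'Tv\leq0$ for a primitive $v\in\ZZ^m$. Changing
 $\sigma$ by an element of $\GL_m(\ZZ)$, we may assume $T_{mm}\leq0$. Consider the $z$ with
 $x\in NX$, with $y_{mm}\geq1$, and with all other entries of $y$ close to those of $E_m$.
 They lie in a Siegel set, so in finitely many images of Siegel's fundamental domain. Thus
 $\lvert f_\sigma\rvert^2\det(y)^\kappa$ is integrable over this set. Bessel's inequality in
 $x$ gives
 \begin{equation*}
  \int_1^\infty\lvert b(T)\rvert^2\,e^{-4\pi T_{mm}t}\,t^{\kappa-m-1}\,dt\:<\:\infty\:,
 \end{equation*}
 which forces $b(T)=0$.
\end{proof}
Let $F$ be a continuous function of weight $\kappa$. For half-integral $T$ its Fourier
coefficient is $A_T(y)=\int_XF(x+iy)e^{-2\pi i\trace(Tx)}dx$. As in \cite{panchishkin} and
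\cite[Section~7]{holproj}, we say that $F$ has bounded growth if
\begin{equation}\label{growth}
 \int_Y\int_X\lvert F(z)\rvert\,e^{-\varepsilon\trace y}\det(y)^{\kappa-m-1}\,dx\,dy
 \:<\:\infty\qquad\textrm{for all }\varepsilon>0\:.
\end{equation}
This is the growth condition used in \cite[Theorem~7.2]{holproj}. Sturm's operator is
normalized by the Euler integral, valid for $\kappa>m$,
\begin{equation}\label{euler}
 \int_Ye^{-4\pi\trace(\tau y)}\det(y)^{\kappa-m-1}\,dy
 \:=\:c(m,\kappa)\det(\tau)^{\frac{m+1}{2}-\kappa}\:.
\end{equation}
Here $c(m,\kappa)=(4\pi)^{m(\frac{m+1}{2}-\kappa)}\,\Gamma_m(\kappa-\frac{m+1}{2})$ and
$\Gamma_m(s)=\pi^{\frac{m(m-1)}{4}}\prod_{\nu=0}^{m-1}\Gamma(s-\frac\nu2)$.
\begin{thm}\label{thm_projection}
 Let $F$ be a continuous function of weight $\kappa>\frac{3m+1}{2}$ which has bounded growth or
 belongs to $L^2_\kappa(\Gamma\backslash\HH)$. Then for every $\tau>0$ the integral in
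 \begin{equation*}
  a(\tau)\::=\:c(m,\kappa)^{-1}\det(\tau)^{\kappa-\frac{m+1}{2}}
  \int_YA_\tau(y)\,e^{-2\pi\trace(\tau y)}\det(y)^{\kappa-m-1}\,dy
 \end{equation*}
 converges absolutely. The series $\tilde F(z)=\sum_{\tau>0}a(\tau)e^{2\pi i\trace(\tau z)}$
 belongs to $\mathcal S_\kappa(\Gamma)$, and
 $\langle F,f\rangle=\langle\tilde F,f\rangle$ for all $f\in\mathcal S_\kappa(\Gamma)$.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm_projection}]
 We carry out the unfolding of \cite{sturm}, \cite{panchishkin} in two stages, passing through
 $\Delta$. For $u\in U$ we have $F(uzu')=F(z)$, so $A_\tau(uyu')=A_{u'\tau u}(y)$. Cutting $Y$
 into the images of $\R$ gives
 \begin{multline}\label{folding}
  \int_YA_\tau(y)\,e^{-2\pi\trace(\tau y)}\det(y)^{\kappa-m-1}\,dy\\
  =\:\int_\R n\sum_{T\in\Orb}A_T(y)\,e^{-2\pi\trace(Ty)}\det(y)^{\kappa-m-1}\,dy\:,
 \end{multline}
 provided that one side converges absolutely. With $\lvert A_\tau\rvert$ and $\lvert A_T\rvert$
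 in place of $A_\tau$ and $A_T$, the identity always holds.

 {\it Absolute convergence.}
 For $F$ of bounded growth the left hand side converges absolutely by (\ref{growth}). Let $F$
 be square integrable, and write $\kappa=\alpha+\beta$ with $\alpha>m$ and
 $\beta>\frac{m+1}{2}$. For every $\lambda>0$, the inequality
 $2ab\leq\lambda a^2+\lambda^{-1}b^2$ and Parseval's identity give
 \begin{equation*}
  2n\sum_{T\in\Orb}\lvert A_T(y)\rvert\,e^{-2\pi\trace(Ty)}\:\leq\:
  \lambda\int_X\lvert F\rvert^2\,dx+\lambda^{-1}\int_X\lvert\theta_\tau\rvert^2\,dx\:.
 \end{equation*}
 Take $\lambda=\theta_\tau(iy)\det(y)^\alpha$ and integrate over $\R$ against
 $\det(y)^{\kappa-m-1}dy$. The right hand side becomes
 \begin{equation*}
  \int_{\Gamma\backslash\HH}\bigl(\lvert F\rvert^2\det(y)^\kappa S_\alpha+Q_\beta\bigr)\,dv\:,
 \end{equation*}
 which is finite by Lemmas~\ref{lem_bounded} and~\ref{lem_parseval}.

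 {\it The scalar product with $p_\tau$.}
 The function $\lvert F\rvert\det(y)^{\kappa/2}M_{\kappa/2}$ is integrable on
 $\Gamma\backslash\HH$. For square integrable $F$ this follows from
 Theorem~\ref{thm_majorant}. For $F$ of bounded growth we use
 $M_{\kappa/2}\leq S_{\kappa/2}$, unfold to $X+iY$, and apply (\ref{growth}). Therefore
 $\langle F,p_\tau\rangle$ converges absolutely and may be unfolded,
 \begin{equation*}
  \langle F,p_\tau\rangle\:=\:
  \int_\R\int_XF(z)\,\overline{\theta_\tau(z)}\,\det(y)^{\kappa-m-1}\,dx\,dy\:.
 \end{equation*}
 For fixed $y$ the series $\theta_\tau$ converges uniformly in $x$. Integrating it term by term
 over $X$, we get the right hand side of (\ref{folding}). So
 \begin{equation}\label{pairing}
  \langle F,p_\tau\rangle\:=\:c(m,\kappa)\det(\tau)^{\frac{m+1}{2}-\kappa}\,a(\tau)\:.
 \end{equation}

 {\it The projection.}
 Formula (\ref{pairing}) applies in particular to cusp forms, and for them $a(\tau)$ is the
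 ordinary Fourier coefficient by (\ref{euler}). Thus a cusp form orthogonal to all $p_\tau$
 vanishes. By Corollary~\ref{cor_cusp}, the $p_\tau$ therefore span the finite dimensional
 space $\mathcal S_\kappa(\Gamma)$. It follows that $\langle F,f\rangle$ converges absolutely
 for all $f\in\mathcal S_\kappa(\Gamma)$, and there is a unique
 $h\in\mathcal S_\kappa(\Gamma)$ with $\langle F,f\rangle=\langle h,f\rangle$ for all these
 $f$. Taking $f=p_\tau$ and applying (\ref{pairing}) to $F$ and to $h$, we see that $h$ has
 the Fourier coefficients $a(\tau)$. Hence $h=\tilde F$.
\end{proof}

\section*{Appendix -- A remark on genus one}
For $m=1$ we have $\Delta=\Gamma_\infty$. The rearrangement gains nothing, and our range is the
classical one, $\kappa>2$. So the one case listed in \cite[Theorem~7.2]{holproj} which lies
outside Theorem~\ref{thm_projection} is $m=1$, $\kappa=2$. Under condition (\ref{growth}) there
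is nothing to prove in this case. Indeed, the integral in (\ref{growth}) equals
\begin{equation*}
 \int_{\Gamma\backslash\HH}y\,\lvert F(z)\rvert
 \sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e^{-\varepsilon\im\gamma z}\,\im\gamma z\:dv\:.
\end{equation*}
For fixed $z$ the numbers $\im\gamma z$ are bounded, and their sum diverges because the
Eisenstein series $\sum_\gamma(\im\gamma z)^s$ has a pole at $s=1$. So (\ref{growth}) forces
$F=0$. For the projection formula in weight two under a growth condition at the cusps,
see~\cite{gross-zagier}.

\end{document}
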